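\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}

\title{\scshape Infinite gammoids with omitted ends, and a Menger-type theorem for arbitrary targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carmesin proved that the sets linkable to a vertex set $B$ of an infinite digraph form a matroid once the whole boundary of $B$ is added to the target. We show that any set of thin boundary points that contains no Cantor set may be left out. For edge-disjoint linkages in locally finite graphs these conditions are also necessary. We deduce a common generalisation of the two known criteria for classical infinite gammoids, as asked for by Carmesin.

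We also extend his Menger-type theorem from closed to arbitrary targets: a vertex set can be linked to a set $\Psi$ of vertices and ends as soon as all its subsets without accumulation points in $\Psi$ can.
\end{abstract}

\section{Introduction}

In a finite digraph, the vertex sets that can be linked to a fixed set $B$ by disjoint paths form a matroid. In an infinite digraph they need not \cite{AFM}. Carmesin \cite{Car} showed that they always do if paths and rays may end anywhere in the closure of $B$. Between these two extremes lie all the ways of admitting some boundary points of $B$ and omitting the others. In this paper we ask how much may be omitted.

A \emph{target} in a digraph $G$ is a set $T$ of vertices and directed rays that contains both or neither of any two rays with a common tail. A vertex set is \emph{linkable to $T$} if its vertices start disjoint directed paths and rays, where the paths end in $T$ and the rays belong to $T$. We write $\Lcal(G,T)$ for the set of linkable sets. A vertex \emph{dominates} $T$ if it lies in $T$ or cannot be separated from $T$ by finitely many other vertices. A ray \emph{dominates} $T$ if none of its tails can be separated from $T$ by finitely many vertices. The dominating vertices and rays form the \emph{closure} $\overline T$, and the elements of $\overline T\sm T$ are \emph{omitted}. Carmesin's theorem says that $\Lcal(G,\overline B)$ is a finitary matroid for every vertex set $B$.

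We may assume that $G$ is weakly connected. Take the vertices and ends of its underlying graph, and identify any two that no finite set of edges separates. The finite cuts induce a compact topology on the resulting set $|G|$ of \emph{points}. For locally finite $G$ this is the usual space of vertices and ends. A point is \emph{omitted} if some omitted vertex or ray lies at it. It is \emph{thin} if there is no infinite family of disjoint paths and rays each of which ends in an omitted vertex, or is an omitted ray, at that point.

\begin{thm}\label{matroid_intro}
Let $T$ be a target in a digraph $G$. Suppose that every omitted point is thin and that the set of omitted points contains no Cantor set. Then $\Lcal(G,T)$ is a matroid, and its circuits accumulate only at omitted points.
\end{thm}

If nothing is omitted, the circuits are finite and we are back at Carmesin's theorem. There is no bound on the size of $G$ or on its degrees. Nor does $T$ have to be definable. For instance, if $G$ is locally finite and all its ends have finite degree, then every Bernstein set of ends gives a matroid. This is in contrast to the cycle matroids of Bowler and Carmesin \cite{BC}, whose existence depends on the determinacy of certain games.

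Theorem~\ref{matroid_intro} also holds for undirected graphs and for edge-disjoint linkages. In that setting it has a converse. We allow a path to start at a vertex or in the middle of an edge. As a path may stop at the first vertex of $T$ it meets, we normalise the vertices of $T$ to be leaves.

\begin{thm}\label{converse}
Let $G$ be a connected locally finite graph, and let $T$ be a set of leaves and ends of $G$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item The subsets of $V(G)\cup E(G)$ that can be linked to $T$ by edge-disjoint paths and rays form a matroid.
\item No end in $\overline T\sm T$ contains infinitely many edge-disjoint rays, and $\overline T\sm T$ contains no Cantor set.
\end{enumerate}
\end{thm}

For the classical system $\Lcal(G,B)$, two structural criteria are known to give a matroid. Afzali, Law and M\"uller \cite{AFM} require that there is no alternating comb (see Section~\ref{sec:classical}). Carmesin \cite{Car} requires that $B$ is dominated neither by infinitely many vertices nor by infinitely many disjoint rays, and he asks for a common generalisation. Here is one.

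\begin{cor}\label{common}
Let $B$ be a vertex set of a digraph $G$. Let $\Omega^\circ$ be the set of those omitted points every neighbourhood of which contains an alternating comb. If all points of $\Omega^\circ$ are thin and $\Omega^\circ$ contains no Cantor set, then $\Lcal(G,B)$ is a matroid.
\end{cor}

Under the first criterion $\Omega^\circ$ is empty, and under the second it consists of finitely many thin points.

\vspace{0.3cm}

Behind Carmesin's result lies a Menger-type theorem: a set $A$ is linkable to $\overline B$ as soon as all its finite subsets are. We extend this to targets that are not closed. By linking to a set $\Psi$ of points we mean linking to the target of all vertices and rays that lie at points of $\Psi$.

\begin{thm}\label{menger_intro}
Let $A$ be a vertex set of a graph or digraph $G$.
\begin{enumerate}[\rm(i)]
\item Let $T$ be a target whose set of omitted points contains no Cantor set. Then $A$ is linkable to $T$ if and only if every subset of $A$ that accumulates only at omitted points is linkable to $T$.
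\item Let $\Psi$ be any set of points. Then $A$ is linkable to $\Psi$ if and only if every subset of $A$ with no accumulation point in $\Psi$ is linkable to $\Psi$.
\end{enumerate}
\end{thm}

For $T=\overline B$ the subsets in (i) are the finite ones, so (i) contains Carmesin's theorem, which we use in the proof. Part (ii) has no hypothesis at all. One might therefore hope to drop the hypothesis of (i), but Example~\ref{counter} shows that this is impossible.

The Aharoni--Berger theorem \cite{AB} concerns targets without rays. The Menger theorems for ends due to Polat \cite{Polat}, to Bruhn, Diestel and Stein \cite{BDS} and to Reich \cite{Reich} assume that the ends in the target can be separated from $A$. Theorem~\ref{menger_intro} deals with the complementary situation, in which $A$ accumulates at the target.

Section~\ref{prelims} states the directed edge version of Theorem~\ref{menger_intro}, and Section~\ref{proof} proves it. Section~\ref{apps} derives the other versions and gives the counterexample. In Section~\ref{gammoids} we use the same method to prove Theorem~\ref{matroid_intro}, Corollary~\ref{common} and Theorem~\ref{converse}.

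\section{Preliminaries}\label{prelims}

We follow \cite{Diestel} for graph terminology, and allow parallel edges. Unless stated otherwise, we work from now on with edge-disjoint linkages in a digraph $G$ with a fixed target $T$.

A \emph{trail} is a directed walk that repeats no edge. A \emph{route} is a trail that is finite or has a ray as a final segment. It is a \emph{$T$-route} if its last vertex, or that ray, is in $T$. Every $T$-route can be shortened to one that is a path or ray. We fix a set $S$ of \emph{sources}. Each source sits at a vertex, and several may sit at the same vertex. For $K\se S$ and a vertex set $U$, we write $K\cap U$ for the set of sources of $K$ that sit in $U$. A \emph{linkage} of $K$ is a family of edge-disjoint $T$-routes, one starting at each source of $K$. If there is one, $K$ is \emph{linkable}.

A vertex \emph{dominates} $T$ if for every finite $F\se E(G)$ it starts a $T$-route in $G-F$. A ray \emph{dominates} $T$ if for every such $F$ each of its tails contains a vertex that starts a $T$-route in $G-F$. Closure and omission are defined as before. The following is the directed edge version of the main theorem of \cite{Car}.\footnote{A ray that is dominating in the sense of \cite{Car} but not in ours contains a dominating vertex, and can be stopped there. Several sources at one vertex are modelled by pendant vertices.}

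\begin{thm}[Carmesin]\label{carmesin}
Let $B$ be a vertex set of a digraph, and let $A$ be a set of sources. If every finite subset of $A$ is linkable to $B$, then $A$ is linkable to $\overline B$.
\end{thm}

A \emph{region} is a vertex set $C$ such that the set $\delta(C)$ of edges with precisely one endvertex in $C$ is finite. A \emph{decomposition} of $G$ consists of a rooted tree and a partition of $V(G)$ into possibly empty parts $V_t$, one for each node $t$, such that every $C_t=\bigcup_{s\ge t}V_s$ is a region. Its \emph{points} are the nodes and ends of the tree. The sets of points above a node $t$ (including $t$), together with their complements, generate a compact topology.

The vertices of $V_t$ \emph{lie at} $t$. Given a ray, the nodes $t$ for which $C_t$ contains a tail of it form a rooted path or a rooted ray of the tree. The given ray \emph{lies at} the last node of that path, or at the end of that ray. A set of sources \emph{accumulates} at a point if infinitely many of them sit in each of its neighbourhoods. By compactness, every infinite set of sources accumulates somewhere.

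B\"urger and Kurkofka \cite{BK} proved that if any two vertices of a connected graph are separated by finitely many edges, then the graph has a spanning tree whose fundamental cuts are all finite. As in \cite[Section 5]{Kur}, apply this to the underlying graph of $G$ after identifying inseparable vertices. This gives a decomposition in which every $C_t$ is connected and every region is a finite Boolean combination of sets $C_t$. Its space of points is therefore $|G|$. Our proofs work for every decomposition, so we fix an arbitrary one.

The \emph{sides} of a node $p$ are the set $V(G)\sm C_p$ and the sets $C_s$ for the children $s$ of $p$. The \emph{sides} of an end $p$ with rooted ray $t_0t_1\ldots$ are the sets $C_{t_n}\sm C_{t_{n+1}}$. The sides of $p$ are disjoint regions, and every other point has one of them as a neighbourhood. The vertices in no side, and the rays with no tail in a side, are those that lie at $p$. When working in a subdigraph, we intersect the sides with its vertex set.

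Let $\Omega$ be the set of omitted points. A point $p$ is \emph{thin} if there is no infinite set of sources with edge-disjoint routes that end in omitted vertices or omitted rays at $p$. It is \emph{full} if $T$ contains all rays at $p$ and all vertices of infinite out-degree at $p$. Omitted vertices have infinite out-degree, so full points are not omitted.

\begin{thm}\label{menger}
Let $\Delta$ be a set of points such that either
\begin{enumerate}[\rm(i)]
\item $\Delta=\Omega$ and $\Omega$ contains no Cantor set, or
\item every point outside $\Delta$ is full.
\end{enumerate}
Then a set $A$ of sources is linkable if and only if every subset of $A$ that accumulates only at points of $\Delta$ is linkable.
\end{thm}

\section{Proof of Theorem \ref{menger}}\label{proof}

We shall repeatedly cut the problem into independent problems on smaller regions. In the limit this could produce an omitted ray, and the main task is to prevent that. Sections~\ref{sec:exchange} to~\ref{sec:runs} will be used again for Theorem~\ref{matroid_intro}.

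\subsection{Exchanging routes}\label{sec:exchange}

This subsection contains the usual alternating path arguments, adapted to routes; compare \cite{AFM}. They hold in any digraph $H$ with any target. For a linkage $Q$, let $H_Q$ be obtained from $H$ by reversing the edges used by $Q$.

\begin{lem}\label{augment}
Let $Q$ be a linkage of $I$. If $H_Q$ contains a path from a source $y\notin I$ to some $x\in I$, then $I+y-x$ has a linkage obtained from $Q$ by changing finite initial segments of finitely many routes.
\end{lem}

\begin{proof}
Cut the route from $x$, and every route that shares an edge with the path, after all the shared edges. Take the symmetric difference of the path with these initial segments. By counting degrees, it contains edge-disjoint paths to the places where we cut, starting at the same sources but with $y$ instead of $x$. Append the final segments.
\end{proof}

\begin{lem}\label{glue}
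Let $Q$ be a linkage of $I$, and let $U$ be a vertex set that no edge of $H_Q$ leaves. Let $P$ be a linkage of a set $K$ of sources in $U$. Then $K\cup(I\sm U)$ has a linkage in which no route enters $U$, and each route from $K$ follows $P$ for as long as it stays in $U$.
\end{lem}

\begin{proof}
No route of $Q$ enters $U$, and every edge leaving $U$ lies on a route of $Q$. Keep the routes from $I\sm U$. Let each route of $P$ switch to $Q$ at its first edge leaving $U$, if there is one.
\end{proof}

\begin{lem}\label{exchange}
Let $I$ and $J$ be linkable, and let $Q$ be a linkage of $I$.
\begin{enumerate}[\rm(a)]
\item If $y\in J\sm I$ and $I+y$ is not linkable, then $H_Q$ contains a path from $y$ to some $x\in I\sm J$.
\item If $J\sm I$ is finite, there is a linkable $Y$ with $J\se Y\se I\cup J$ and $|I\sm Y|\le|J\sm I|$.
\item If $|I\sm J|<|J\sm I|<\infty$, then $I+y$ is linkable for some $y\in J\sm I$.
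\end{enumerate}
\end{lem}

\begin{proof}
For (a), let $U$ be the set of vertices reachable from $y$ in $H_Q$. If no source of $I\sm J$ sits in $U$, then $(I+y)\cap U\se J$, and $I+y$ is linkable by Lemma~\ref{glue}. For (b), add the elements of $J\sm I$ one at a time, using (a) and Lemma~\ref{augment}. For (c), apply (b) with $I$ and $J$ interchanged.
\end{proof}

\subsection{Patterns}

We now describe how a region $C$ of a digraph $H$ interacts with the rest of $H$. Form $H^C$ from $H[C]$ as follows. For every edge $e$ that leaves $C$ at a vertex $u$, attach a new path $uz_ew_e$ and add $w_e$ to the target. A route of $H^C$ is \emph{outgoing} if it ends at some $w_e$. We regard each $e\in\delta(C)$ as a new source. It sits at the head of $e$ if $e$ enters $C$, and at $z_e$ if $e$ leaves $C$.

A set $Z\se\delta(C)$ is a \emph{pattern} for a set $K$ of sources if $(K\cap C)\cup Z$ is linkable in $H^C$. The patterns for $K$ form a finite set $\Phi_C(K)$, which can only shrink as $K$ grows.

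Every linkage $L$ of $K$ in $H$ determines a pattern $Z$, consisting of the entering edges it uses and the leaving edges it does not use. We may replace the segments of $L$ in $C$ by those of any linkage of $(K\cap C)\cup Z$ in $H^C$. Only finitely many segments have to be reconnected, so the result is again a linkage of $K$.

The next lemma lets us fix the outgoing routes once and for all. Its role resembles that of the exact sets in \cite{Car}.

\begin{lem}\label{rigid}
Let $K$ be a set of sources in $C$, let $N$ be a set of edges entering $C$, and let $Q$ be a linkage of $K\cup N$ in $H^C$. Then there is a set $\Pcal$ of outgoing routes of $Q$ with the following property. For every set $K'\supseteq K$ of sources in $C$ with $\Phi_C(K')=\Phi_C(K)$, the sources of $K'\cup N$ that start no route of $\Pcal$ are linkable in $H[C]-E(\Pcal)$.
\end{lem}

\begin{proof}
Put $K_0=K\cup N$. Choose a minimal set $\Pcal$ of outgoing routes of $Q$ such that the set $K_1$ of the sources of $K_0$ that start no route of $\Pcal$ is linkable in $H[C]-E(\Pcal)$. Let $Q_0$ consist of $\Pcal$ and such a linkage.

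We claim that no linkage of $K_0$ in $H^C$ has fewer than $|\Pcal|$ outgoing routes. Suppose there is one, and drop its outgoing routes. If one of its other routes uses an edge of $\Pcal$, keep only the part after the last such edge, and give that part a new source. We obtain a set $K_2$ that is linkable in $H[C]-E(\Pcal)$ and satisfies $|K_1\sm K_2|<|K_2\sm K_1|<\infty$. By Lemma~\ref{exchange}(c), $K_1+y$ is linkable in $H[C]-E(\Pcal)$ for some $y\in K_2\sm K_1$. This $y$ sits on some $P\in\Pcal$, and the source of $P$ can follow $P$ to $y$ and continue from there. So $\Pcal-P$ contradicts the minimality of $\Pcal$, which proves the claim.

Let $O$ be the set of leaving edges used by $\Pcal$. Delete from $H^C$ the paths attached for the other leaving edges. By the claim, every linkage of a superset of $K_0$ in the remaining digraph $D$ uses all of $O$. As $\Phi_C(K')=\Phi_C(K)$, there is a linkage $Q'$ of $K'\cup N$ in $D$. Let $U$ be the set of vertices reachable in $D_{Q'}$ from the vertices $z_e$ with $e\in O$. No source of $K'\sm K$ sits in $U$: otherwise Lemma~\ref{augment} would give a linkage of $K_0+e$ for some $e\in O$, and hence a linkage of $K_0$ not using $e$.

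So Lemma~\ref{glue}, applied to $Q'$ and the routes of $Q_0$ starting in $U$, gives a linkage of $K'\cup N$ in $D$. It uses every $e\in O$. The route that uses $e$ lies in $U$ up to $z_e$, so it belongs to $Q_0$ and hence to $\Pcal$. Thus this linkage includes $\Pcal$, and its other routes are as required.
\end{proof}

\subsection{Points that are not omitted}

Here we extend Theorem~\ref{carmesin} so that whole sides can take the place of single vertices. The idea is to replace each side by a finite model; compare the result of \cite{AFM2} that finite-rank minors of gammoids are gammoids.

\begin{lem}\label{point}
Let $p\notin\Omega$ be a point, and let $K$ be a set of sources in a subdigraph $H$ of $G$. Suppose that a subset of $K$ is linkable in $H$ whenever all but finitely many of its elements sit in a finite union of sides of $p$. Then $K$ is linkable in $H$.
\end{lem}

\begin{proof}
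Consider a side $C$. Choose a pattern $Z$ for $K$ of maximum size, and a linkage $Q$ of $(K\cap C)\cup Z$ in $H^C$. If $Z'$ is another pattern and $y\in Z'\sm Z$, then $Z+y$ is not a pattern. So by Lemmas~\ref{exchange}(a) and~\ref{augment} we can exchange $y$ for an element of $Z\sm Z'$. Repeating this, we reach a superset of $Z'$ by changing finite initial segments of finitely many routes.

There are only finitely many patterns. Hence we can choose a finite set $\Qcal$ of routes of $Q$, containing all that are outgoing or start at an element of $Z$, and a final segment of each non-outgoing route in $\Qcal$, such that the following holds. Every pattern is witnessed by a linkage that contains $Q\sm\Qcal$, and whose other routes are either outgoing or end with one of the chosen segments, and use these segments in no other way.

Delete from $H$ the edges of the chosen segments and of the routes in $Q\sm\Qcal$, and discard the sources of the latter. For each chosen segment, attach a new edge at its first vertex, called an \emph{exit}. Do this for every side, and let $K^*$ be the set of remaining sources.

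Let $E_1$ be the set of edges of $H$ that enter some side $C$ and whose head starts a $T$-route in $H[C]$. Let $E_2$ be the edge set of a maximal family of edge-disjoint rays of $H$ that are in $T$ and lie at $p$. For each $e\in E_1\cup E_2$, attach at the tail of $e$ a new path of length two, called a \emph{tooth}, with a new source $m_e$ at its middle vertex. Call the resulting digraph $H^*$. Let $B^*$ consist of the last vertices of the exits and teeth, and the vertices of $T$ at $p$. We note two facts.
\begin{enumerate}[(1)]
\item Only finitely many exits and teeth are attached within any one side. Indeed, only finitely many rays of our family meet a given side, and each has only finitely many vertices there.
\item For every finite $F\se E(H)$, all but finitely many exits and teeth are attached at vertices that start a $T$-route in $H-F$.
\end{enumerate}

We claim that every finite subset $M$ of $K^*\cup\{m_e\mid e\in E_1\cup E_2\}$ is linkable to $B^*$ in $H^*$. Let $\Fcal$ be a finite set of sides containing every side in which a source of $M\cap K^*$ sits, and every side entered by an edge $e\in E_1$ with $m_e\in M$. By assumption, the sources of $K$ that sit in these sides or belong to $M$ have a linkage in $H$. In each side in $\Fcal$, replace it by the witness of its pattern described above, and replace the chosen segments by their exits. Keep only the routes from $M\cap K^*$. Divert each of them into the tooth of its first edge $e\in E_1\cup E_2$ with $m_e\notin M$, if it has such an edge.

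Now a route can enter a side outside $\Fcal$ only through an edge not in $E_1$. So it neither meets a deleted edge there nor ends there. Every ray in $T$ that lies at $p$ has infinitely many edges in $E_2$, so no infinite route remains. Hence we have paths to $B^*$ in $H^*$. The sources $m_e\in M$ use their own teeth. This proves the claim.

By Theorem~\ref{carmesin}, $K^*$ and all the $m_e$ can be linked together to the closure of $B^*$ in $H^*$. Each $m_e$ uses its own tooth, so no route from $K^*$ does. By (1), no vertex or ray within a side dominates $B^*$. By (2), every vertex or ray of $H$ that dominates $B^*$ in $H^*$ dominates $T$ in $G$. If it lies at $p$, it is therefore in $T$. So every route from $K^*$ is a $T$-route or ends with an exit. Replacing the exits by their segments and restoring the deleted routes gives a linkage of $K$.
\end{proof}

\subsection{Splittings and runs}\label{sec:runs}

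An \emph{instance at} a node $t$ is a triple $(H,J,X)$, where $H$ is a subdigraph of $G[C_t]$, $X$ is a set of sources in $H$, and $J\se X$ is linkable in $H$. Finitely many sources of $J$ may have been \emph{moved} from their original positions.

\begin{lem}\label{split}
Let $(C_i)$ be a family of disjoint regions of $H$, and let $Y$ be linkable in $H$. Then there are subdigraphs $H_i$ of $H$ with vertex sets $C_i$, and edge-disjoint trails $B_y$ starting at the sources $y\in Y$ and having no edge in any $H_i$, such that the following hold.
\begin{enumerate}[\rm(a)]
\item Each $y\in Y$ is either \emph{finished}, in which case $B_y$ is a $T$-route, or assigned to a region $C_i$ in which $B_y$ ends.
\item Let $J_i$ be the set of the sources $y$ assigned to $C_i$, each moved to the end of $B_y$. Only finitely many of them have a nontrivial $B_y$.
\item If $K$ is a set of sources in $C_i$, disjoint from $Y$, with $\Phi_{C_i}(Y\cup K)=\Phi_{C_i}(Y)$, then $J_i\cup K$ is linkable in $H_i$.
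\end{enumerate}
\end{lem}

\begin{proof}
Let $L$ be a linkage of $Y$. Its maximal segments in $C_i$ form a linkage in $H^{C_i}$. Let $\Pcal_i$ be given by Lemma~\ref{rigid} for that linkage, and put $H_i=H[C_i]-E(\Pcal_i)$. Follow the route of $y$ until it first begins a segment in some $C_i$ that is not in $\Pcal_i$. Stop there, and assign $y$ to $C_i$. If this never happens, $y$ is finished. A nontrivial $B_y$ that is stopped in $C_i$ ends with an edge of $\delta(C_i)$, which gives (b). Part (c) is the conclusion of Lemma~\ref{rigid}.
\end{proof}

Given an instance $(H,J,X)$ and a linkable $Y$ with $J\se Y\se X$, the lemma yields new instances
\[
\bigl(H_i,\ J_i,\ J_i\cup((X\sm Y)\cap C_i)\bigr).
\]
We call this a \emph{splitting along} the $C_i$. We regard a new instance on $C_s$, or on $C_s$ minus finitely many $C_r$ with $r$ a child of $s$, as being at $s$. A source that is moved by several splittings \emph{traces} the concatenation of its trails $B_y$.

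In each application we start with an instance at the root and declare certain splittings \emph{admissible}. We only consider instances obtained by finitely many admissible splittings, and we make sure of the following.
\begin{enumerate}[({A}1)]
\item Every instance at $t$ has an admissible splitting along the sides of $t$.
\item Every instance at $t$ has an admissible splitting along the sides of any omitted end above $t$.
\end{enumerate}
A \emph{run} for a source $j\in J$ is a sequence of admissible splittings, each applied to the instance to which the previous one assigned $j$. An infinite run \emph{converges} to an end of the decomposition tree if the nodes of its instances do.

\begin{lem}\label{limit}
Suppose that a run converges to an end $p\notin\Omega$. Then every source that stays in all its instances traces a trail that contains a $T$-route from that source.
\end{lem}

\begin{proof}
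Each vertex lies in only finitely many instances of the run. So the source is moved infinitely often, and its trail visits each vertex finitely often. Hence the trail contains a ray $R$ from the source, and $R$ lies at $p$. Given a finite edge set $F$, choose a node $t$ below $p$ such that $C_t$ contains no endvertex of an edge in $F$. From any sufficiently late vertex of $R$ we can follow the trail within $C_t$ to the position of the source in a later instance. From there, we can follow a $T$-route in that instance. So $R$ dominates $T$. As $p\notin\Omega$, we have $R\in T$.
\end{proof}

We say that such a run \emph{finishes} these sources as well. The next lemma is the only place where Cantor sets enter the proof.

\begin{lem}\label{cantor}
If $\Omega$ contains no Cantor set, then in every instance $(H,J,X)$ every $j\in J$ is finished by some run.
\end{lem}

\begin{proof}
Suppose not, and let $\sigma$ be any instance that $j$ reaches by a finite run. Apply (A1) to $\sigma$, then to the new instance containing $j$, and so on. This takes $j$ through instances at nodes $t_0<t_1<\ldots$, which converge to an end $p$. By Lemma~\ref{limit}, $p$ is omitted.

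Now return to $\sigma$ and split it along the sides of $p$ instead, using (A2). This assigns $j$ to some side $C_{t_n}\sm C_{t_{n+1}}$. One more application of (A1) takes $j$ to an instance at a child of $t_n$ other than $t_{n+1}$. So from $\sigma$ the source $j$ can reach instances at two incomparable nodes above $t_0$.

Iterating this, we obtain a binary tree of runs whose branches converge to distinct ends. These ends form a Cantor set, and by Lemma~\ref{limit} all of them are omitted. This is a contradiction.
\end{proof}

\begin{lem}\label{global}
Suppose that in every instance $(H,J,X)$ every $j\in J$ is finished by some run. Then admissible splittings can be iterated, starting from the initial instance, so that the following hold.
\begin{enumerate}[\rm(a)]
\item The set $Y_\infty$ of the sources that lie in the set $Y$ of some splitting is linkable.
\item Every other source of the initial instance arrives, after finitely many splittings, at one in which it sits in none of the regions.
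\end{enumerate}
\end{lem}

\begin{proof}
We proceed in $\omega$ rounds. In each round we treat every current instance separately. If it has moved sources, choose one, $j$ say, that was first moved in the earliest possible round. Split the instance by (A1). If $j$ exists and is not yet finished, continue with a run that finishes $j$. All instances that are produced in this round and not split again are passed to the next round. They are at strictly higher nodes than the instance they came from.

As the nodes increase, no vertex stays in an instance forever, which gives (b). The trails traced by distinct sources are edge-disjoint. So for (a) it suffices to show that every $a\in Y_\infty$ is finished in some round.

Suppose not. Then $a$ is first moved in some round $r$. In each later round, consider the instance containing $a$, and count its sources that were first moved in round $r$ or earlier. This number is finite and positive. It drops in every round, since the chosen source $j$ is among those counted and is finished. This is a contradiction.
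\end{proof}

\subsection{The first part of the theorem}

Only the `if' direction of Theorem~\ref{menger} needs proof. Call a set of sources \emph{small} if it accumulates only at points of $\Delta$. Finite unions of small sets are small, and moving finitely many sources does not affect smallness. Call an instance $(H,J,X)$ \emph{good} if $J$ is small and all small subsets of $X$ are linkable in $H$. We start with the good instance $(G,\emptyset,A)$.

Let $(C_i)$ be disjoint regions in a good instance. For each $i$ choose a small set $K_i$ with $J\cap C_i\se K_i\se X\cap C_i$ such that $\Phi_{C_i}(K_i)$ is minimal. Put
\[
Y=\Bigl(X\sm\bigcup_i C_i\Bigr)\cup\bigcup_i K_i .
\]
If $Y$ is linkable, we call a splitting with this $Y$ \emph{admissible}. Its new instances are good, by Lemma~\ref{split}(c) and the choice of the $K_i$.

The set $Y$ is linkable in the following two situations.
\begin{itemize}
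\item Every point outside $\Delta$ has a neighbourhood whose vertices in $H$ all lie in a single $C_i$, or which misses $H$. Then $Y$ is small.
\item The $C_i$ are the sides of a point $p\notin\Delta$. Then $p\notin\Omega$, and Lemma~\ref{point} applies.
\end{itemize}
In particular we can split along the sides of any point, so (A1) and (A2) hold.

\begin{proof}[Proof of Theorem~\ref{menger}(i)]
Apply Lemmas~\ref{cantor} and~\ref{global}. In an admissible splitting, every source outside the regions belongs to $Y$. Hence $Y_\infty=A$.
\end{proof}

\subsection{The second part of the theorem}

For part (ii) we need a substitute for Lemma~\ref{cantor}. We allow one more kind of step in a run: finishing $j$ by a $T$-route within a trail $P$, and passing to the instance $(H-E(P),J-j,X-j)$, provided that this instance is good. The proof of Lemma~\ref{global} is unaffected. So the following lemma completes the proof of Theorem~\ref{menger}.

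\begin{lem}
Suppose that every point outside $\Delta$ is full. Then in every good instance $(H,J,X)$ every $j\in J$ is finished by some run.
\end{lem}

\begin{proof}
Let the instance be at $t$. Call a finite trail from $j$ \emph{safe} if every small subset of $X$ containing $j$ has a linkage in $H$ whose route from $j$ begins with this trail. If $j$ is not finished after finitely many admissible splittings, then the trail it has traced is safe, because the new instances are good. Let $\Acal$ be the subtree of those nodes $s\ge t$ for which some safe trail ends in $C_s$.

\emph{Case 1: every end of $\Acal$, and every node with infinitely many children in $\Acal$, is in $\Delta$.}
For each $s\in\Acal$ with finitely many children in $\Acal$, take the region $N_s$ obtained from $C_s$ by removing the sets $C_r$ for these children $r$. For every other $s\in\Acal$, take the regions $C_r$ for its children $r\notin\Acal$. There is an admissible splitting along all these regions, as we are in the first situation above. If it assigns $j$ to some $N_s$, split again by (A1). Now $j$ must be finished, since otherwise it has traced a safe trail ending in some $C_r$ with $r\notin\Acal$.

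\emph{Case 2: otherwise.}
Then there is a full point $p$ and there are safe trails $F_1,F_2,\ldots$ ending in distinct sides of $p$. We may assume that each $F_n$ meets the side in which it ends only in its last vertex.

Let $F$ be a safe trail, and let $C$ be a side in which $F$ does not end. As there are finitely many patterns, there is one, $Z$ say, such that every small subset of $X$ extends to a small subset of $X$ with a linkage that begins with $F$ and has pattern $Z$ at $C$. Call $Z$, together with the sequence of edges of $\delta(C)$ on $F$, a \emph{type} of $F$ at $C$. Suppose that $F$ and $F'$ have a common type at $C$. Then replacing the segments of $F$ in $C$ by those of $F'$ gives a safe trail, because we can make the same replacement in the linkages. There are only finitely many types at $C$. Choosing one representative for each, we may therefore assume that in each side the $F_n$ together use only finitely many edges.

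Consider the tree of initial segments of the $F_n$, all of which are safe. If one of them has infinitely many extensions by one edge, then its last vertex lies at $p$ and has infinite out-degree. That vertex is in $T$, and we let $P$ be this segment. Otherwise K\"onig's lemma gives an infinite trail $P$ from $j$ that has finitely many edges in each side and whose finite initial segments are all safe. If $P$ visits some vertex infinitely often, then that vertex is in $T$ for the same reason, and we stop $P$ there. If not, $P$ contains a ray from $j$ that lies at $p$, and this ray is in $T$.

It remains to show that every small $K\se X-j$ is linkable in $H-E(P)$. This is clear if $P$ is finite. Otherwise choose linkages $L_n$ of $K$ avoiding the first $n$ edges of $P$, and fix a free ultrafilter on $\Nbb$. Let $E$ be the set of edges that lie within no side and are used by almost all $L_n$. For each side $C$, choose an $L_n$ that avoids the edges of $P$ in $C$ and uses precisely the edges $E\cap\delta(C)$ of $\delta(C)$, and take its segments in $C$.

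A vertex at $p$ that is not in $T$ has finite out-degree. So at least as many edges of $E$ leave it as there are sources of $K$ at it and edges of $E$ entering it together. Starting at the sources of $K$, we can therefore follow the chosen segments and the edges of $E$ along edge-disjoint trails, stopping at any vertex of $T$ at $p$. Each trail stops at such a vertex, or ends with a $T$-route in a side, or contains a ray from its source that lies at $p$. This gives a linkage of $K$ avoiding $P$.
\end{proof}

\section{Variants and limits of Theorem \ref{menger}}\label{apps}

\subsection{The other three versions}\label{variants}

The usual reductions carry our results over to the other notions of linkage. In each case we use the decomposition of $G$ whose space of points is $|G|$.

For vertex-disjoint linkages in a digraph, replace each vertex $v$ by an edge $v^-v^+$ and each edge $vw$ by $v^+w^-$. Put $v^-$ and $v^+$ into the part of $v$, and let the source $v$ sit at $v^-$. The new target consists of the $v^+$ with $v\in T$ and the rays corresponding to rays in $T$. Edge-disjoint routes from the sources then correspond to vertex-disjoint routes in $G$. No $v^-$ dominates the new target, and $v^+$ or a ray does so if and only if its counterpart dominates $T$ in the sense of the Introduction. So omitted points and thin points are preserved. For vertex-disjoint linkages in an undirected graph, first replace each edge by two opposite edges.

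For edge-disjoint linkages in an undirected graph, replace each edge $e=uv$ by two vertices $a_e,b_e$ and the directed edges $ua_e$, $va_e$, $a_eb_e$, $b_eu$, $b_ev$. Put $a_e$ and $b_e$ into the part of $u$. A source in the middle of $e$ sits at $a_e$.

Theorem~\ref{menger_intro}(i) now follows from Theorem~\ref{menger}(i). For Theorem~\ref{menger_intro}(ii), let $\Delta$ be the complement of $\Psi$. The points of $\Psi$ are full, as the auxiliary vertices $v^-$, $a_e$ and $b_e$ have finite out-degree. So Theorem~\ref{menger}(ii) applies.

\subsection{The Cantor condition cannot be dropped}

The following example uses vertex-disjoint linkages.

\begin{eg}\label{counter}
We first define a digraph $D$. For each $i\ge0$ it has vertices $s_i,c_i,b_i$, a directed ray $u^i_0u^i_1\ldots$, and a ray $\ldots x^i_1x^i_0$ directed towards $x^i_0$. For all $i,k\ge0$ it also has the edges
\[
u^i_kx^i_k,\qquad x^i_kc_i,\qquad c_ib_i,\qquad c_iu^{i+1}_0,\qquad s_iu^{i+1}_k,\qquad u^{i+1}_kx^i_k .
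\]
Call $u^0_0$ the \emph{entrance} of $D$. To build $G$, start with one copy of $D$. Recursively, join every vertex $x^i_0$ of every copy by an edge to the entrance of a new copy. Let $T$ consist of the vertices $b_i$ of all copies, and the rays that contain infinitely many $c_i$ of a single copy. Let $A$ consist of the first entrance and the vertices $s_i$ and $b_i$ of all copies.

No vertex outside $T$ dominates $T$, and neither does a ray $u^i_0u^i_1\ldots$. So precisely the rays through infinitely many copies are omitted. Hence a set $A'\se A$ that accumulates only at omitted points is finite in each copy.

Such a set $A'$ is linkable. In each copy, choose $n$ larger than the indices of all vertices of $A'$ there, and put $g_i=2(n-i)+1$. Reserve the path from the entrance to $b_n$ that passes through $u^i_0\ldots u^i_{g_i}x^i_{g_i}c_i$ for $i=0,\ldots,n$. Send each $s_i\in A'$ through $u^{i+1}_{g_i-1}$ and $x^i_{g_i-1}$ down to $x^i_0$, and then along the reserved path of the next copy. These paths are disjoint.

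But $A$ is not linkable. Suppose it is. As all $b_i$ are in $A$, the route $P$ from the first entrance is a ray containing infinitely many $c_i$ of some copy. In that copy, for every $i$, it contains $c_i$ and a path $u^i_0\ldots u^i_{g_i}x^i_{g_i}$ for some $g_i$. The route from $s_i$ must enter the ray $u^{i+1}_0u^{i+1}_1\ldots$ and leave it at some height $h>g_{i+1}$. It cannot continue to $x^{i+1}_h$, since it would then meet $c_{i+1}$ or $x^{i+1}_{g_{i+1}}$. So it continues to $x^i_h$ and descends to $x^i_0$, which forces $h<g_i$. Thus $g_0>g_1>\ldots$, a contradiction.
\end{eg}

\section{Infinite gammoids}\label{gammoids}

We use the notion of matroid from \cite{axioms}. A system of subsets of $S$ that contains $\emptyset$ and is closed under taking subsets is the set of independent sets of a matroid if it satisfies the following two axioms.
\begin{itemize}
\item[(I3)] If $I$ and $I'$ are independent, and $I'$ is maximal but $I$ is not, then $I+x$ is independent for some $x\in I'\sm I$.
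\item[(IM)] If $J\se X\se S$ and $J$ is independent, then there is a maximal independent set between $J$ and $X$.
\end{itemize}

\subsection{Proof of Theorem \ref{matroid_intro}}

By Section~\ref{variants}, it suffices to prove the directed edge version.

\begin{thm}\label{matroid}
If all points of $\Omega$ are thin and $\Omega$ contains no Cantor set, then the linkable subsets of $S$ form a matroid, and its circuits accumulate only at points of $\Omega$.
\end{thm}

Axiom (I3) holds for every target; for classical linkages this is shown in \cite{AFM}.

\begin{lem}\label{I3}
The linkable sets satisfy {\rm(I3)}.
\end{lem}

\begin{proof}
Let $Q$ be a linkage of $I+v$, where $v\notin I$. We may assume that $v\notin I'$. Let $U$ be the set of vertices reachable from $I'\sm I$ in $G_Q$. If $v$ sits in $U$, then $I+x$ is linkable for some $x\in I'\sm I$, by Lemma~\ref{augment}. Otherwise Lemma~\ref{glue}, with $K=I'\cap U$, shows that $I'+v$ is linkable. This contradicts the maximality of $I'$.
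\end{proof}

For (IM) we need a new notion of admissible splitting. Let $(H,J,X)$ be an instance and let $p$ be a point. A \emph{place} is a side of $p$, or a single source of $X$ that sits in no side. Let $Y$ be linkable with $J\se Y\se X$. An \emph{improvement} of $Y$ at a place is a linkable set $Y'$ with $Y\subsetneq Y'\se X$ such that $Y'\sm Y$ lies in that place and, if the place is a side $C$, we have $\Phi_C(Y')\ne\Phi_C(Y)$. Along an increasing chain, each place can be improved only finitely often. We call $Y$ \emph{stable} if it has no improvement.

The second half of the next proof adapts the idea behind the nearly finitary matroids of \cite{union}.

\begin{lem}\label{stable}
If $p$ is not omitted or is thin, then there is a stable set.
\end{lem}

\begin{proof}
Suppose first that $p$ is not omitted. Starting from $J$, make improvements for as long as possible, taking unions at limit stages. At a limit stage, the part of the union in any finitely many places was already present at an earlier stage. So the union is linkable by Lemma~\ref{point}. The process ends with a stable set.

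Now suppose that $p$ is thin. Let $T^+$ be obtained from $T$ by adding the omitted vertices and rays at $p$. Everything that dominates $T^+$ dominates $T$, so $p$ is not omitted for $T^+$. The patterns of the sides are the same for both targets. By the first part, there is a set $Y^+\supseteq J$ that is stable for $T^+$. As $p$ is thin and only finitely many sources have been moved, all but finitely many routes of a $T^+$-linkage of $Y^+$ are $T$-routes. So by Lemma~\ref{exchange}(b) there is a $T$-linkable set $Y$ with $J\se Y\se Y^+$ such that $m=|Y^+\sm Y|$ is finite.

Improve $Y$ repeatedly, with respect to $T$. We claim that this stops after finitely many steps. If not, we reach a set $Y'$ by improving more than $2m$ distinct places. By Lemma~\ref{exchange}(b) there is a $T^+$-linkable set $Y''$ with $Y^+\se Y''\se Y^+\cup Y'$ and $|Y'\sm Y''|\le m$. Some improved place contains no element of $Y^+\sm Y$ and none of $Y'\sm Y''$. In that place, $Y^+$ agrees with $Y$ and $Y''$ agrees with $Y'$. So $Y^+$ has an improvement there with respect to $T^+$, a contradiction.
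\end{proof}

\begin{proof}[Proof of Theorem~\ref{matroid}]
By Lemma~\ref{I3}, we only have to check (IM). Start with the instance $(G,J,X)$. Call a splitting along the sides of a point \emph{admissible} if its set $Y$ is stable. By Lemma~\ref{stable}, (A1) and (A2) hold. So Lemmas~\ref{cantor} and~\ref{global} give a linkable set $Y_\infty$ with $J\se Y_\infty\se X$.

Suppose that $Y_\infty+x$ is linkable for some $x\in X\sm Y_\infty$. Consider the finite sequence of instances that contain $x$. We show by induction that in each of them the set $Y'$ of its sources that belong to $Y_\infty+x$ is linkable. This is true in the first. If it is true in one of them, then $Y'$ includes the stable set $Y$ used to split it. Hence $\Phi_C(Y')=\Phi_C(Y)$ for every side $C$, and Lemma~\ref{split}(c) gives the statement for the next instance. In the last instance $x$ sits in no side, so $Y+x$ is an improvement of $Y$. This contradiction shows that $Y_\infty$ is maximal.

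Finally, by Theorem~\ref{menger}(i) every circuit has a dependent subset that accumulates only at points of $\Omega$. This subset is the circuit itself.
\end{proof}

\subsection{Classical gammoids}\label{sec:classical}

Consider an orientation of a ray in which infinitely many vertices have in-degree~$2$. Link these vertices and the first vertex to $B$ by disjoint, possibly trivial, directed paths that meet the ray only in their first vertices. The result is an \emph{alternating comb}. Afzali, Law and M\"uller \cite{AFM} proved that $\Lcal(G,B)$ is a matroid if $(G,B)$ contains no alternating comb.

\begin{proof}[Proof of Corollary~\ref{common}]
We modify the decomposition whose space of points is $|G|$, working upwards from the root. Suppose that a node $t$ has a neighbourhood without an alternating comb. Choose children $s_1,\ldots,s_k$ of $t$, with $k=0$ if possible, such that $N=C_t\sm(C_{s_1}\cup\ldots\cup C_{s_k})$ contains no alternating comb. Delete the other children of $t$ and everything above them. Make $V_t$ empty, and give $t$ a new child, which remains a leaf and has part $N$.

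Every omitted point of the new decomposition is a point of $\Omega^\circ$ or one of the new leaves. In particular, the omitted ends contain no Cantor set. Pass to the edge version as in Section~\ref{variants}. The proof of Theorem~\ref{matroid} now applies, provided that every instance $(H,J,X)$ at a new leaf has a stable set. At a leaf there are no sides, so this just means a maximal linkable set between $J$ and $X$.

Sources are only ever moved to vertices of the form $v^-$. Hence linkability in $H$ amounts to vertex-disjoint linkability in a subdigraph of $G[N]$, up to parallel copies of sources and sources that cannot be linked at all. This subdigraph contains no alternating comb, so the maximal set exists by the theorem of Afzali, Law and M\"uller.
\end{proof}

\subsection{Proof of Theorem \ref{converse}}

That (ii) implies (i) follows from Theorem~\ref{matroid} and Section~\ref{variants}. For the converse we use two known results. Halin's grid theorem \cite{Halin,Diestel} implies that an end containing infinitely many disjoint rays contains a model of the $\Nbb\times\Nbb$ grid with finite branch sets. Polat's theorem \cite{Polat} implies the following for a finite vertex set and an arbitrary set of vertices and ends of a locally finite graph. The maximum number of disjoint paths and rays from the former to the latter equals the minimum size of a vertex set meeting all such paths and rays. We apply both results to line graphs.

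Suppose that (ii) fails. Let $Z\se\overline T\sm T$ be a Cantor set, or let it consist of a single end $\omega$ with infinitely many edge-disjoint rays. In the second case, take a grid model in $\omega$ in the line graph of $G$ minus the leaves in $T$, and let $H$ be the subgraph of $G$ formed by its branch sets. Choose a normal spanning tree of $G$ whose root is not in $T$. Let $W$ be the vertex set of the union of the normal rays of the ends in $Z$ in the first case, and the down-closure of $V(H)$ in the second. Then $W$ is connected, contains no leaf of $T$, and accumulates precisely at $Z$.

So every element of $T$ lives in some component $C$ of $G-W$, and $\delta(C)$ is finite. By Polat's theorem there are edge-disjoint $T$-routes from $W$ into $C$, and a set of edges, one from each of these routes, that separates $W$ from the elements of $T$ in $C$. Let $\Gamma$ be the union of these edge sets over all $C$, and let $U$ be the vertex set of the component of $G-\Gamma$ containing $W$. Then $\Gamma=\delta(U)$, every $T$-route starting in $U$ meets $\Gamma$, and $\Gamma$ is linkable by routes with no edge in $G[U]$. Each end in $Z$ is in the closure of both $W$ and $T$, so each of its neighbourhoods contains an edge of $\Gamma$.

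Let $J$ be a set of vertices and edges of $G[U]$. Say that $O\se\Gamma$ \emph{serves} $J$ if there are edge-disjoint paths from $J$ that run in $G[U]$ until they end with an edge of $O$. Then $J\cup(\Gamma\sm O)$ is linkable if and only if $O$ serves $J$. We shall find $J$ and a set $O_0$ serving $J$ such that no subset of $O_0$ is minimal with this property. Then there is no maximal linkable set between $J\cup(\Gamma\sm O_0)$ and $J\cup\Gamma$, so (IM) fails.

\emph{Case 1: $Z$ is a Cantor set.}
Take a normal spanning tree of $G[U]$. Say that an edge of $\Gamma$ is \emph{above} a vertex $t$ if its endvertex in $U$ lies in the up-closure of $t$. Consider the normal rays that have infinitely many edges of $\Gamma$ above each of their vertices. They form a closed set. By K\"onig's lemma every end in $Z$ contains such a ray, so this set is uncountable and has a nonempty perfect subset. Let $R$ be the union of the rays in that subset, and let $J$ be the set of vertices with at least two children in $R$.

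We claim that $O$ serves $J$ if and only if every vertex of $R$ has infinitely many edges of $O$ above it. The condition is necessary, because the up-closure of a vertex of $R$ contains infinitely many elements of $J$ and is left by only finitely many edges of $G[U]$. For sufficiency, treat the vertices $t\in J$ in order of height, and link each of them upwards in the tree. At most one of the earlier paths enters the up-closure of $t$. So some child of $t$ in $R$ has an up-closure that no earlier path meets, and we link $t$ to an edge of $O$ above that child.

By the claim, $O_0=\Gamma$ serves $J$ and no set serving $J$ is minimal.

\emph{Case 2: $Z=\{\omega\}$.}
Here we reproduce the behaviour of the half-grid example of \cite{AFM}, working in the line graph. Every neighbourhood of $\omega$ meets $H$ and contains an edge of $\Gamma$. So we can choose infinitely many disjoint paths from edges $\gamma_n\in\Gamma$ through $G[U]$ to distinct branch sets $(x_n,y_n)$ of the grid, each meeting the grid only in its last vertex. Passing to a subsequence, we may assume by symmetry that the $x_n$ are non-decreasing and the $y_n$ are increasing. Let $O_0$ be the set of the $\gamma_n$.

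Let $Q_1$ be a ray in $\Nbb\times\Nbb$ through all the $(x_n,y_n)$ that only steps up or to the right. Let $Q_k$ be the part of its translate by $(k-1,1-k)$ that lies in $\Nbb\times\Nbb$. The rays $Q_k$ are disjoint, and there are infinitely many grid edges between $Q_k$ and $Q_{k+1}$. Choose an edge $j_k$ of $G$ in the first branch set of $Q_k$, and let $J$ be the set of the $j_k$.

Given an infinite $O\se O_0$, we link $j_1,j_2,\ldots$ in turn. From $j_k$, follow $Q_k$ beyond everything used so far. Then cross to $Q_{k-1}$, and so on down to $Q_1$, and follow $Q_1$ to the path of an edge in $O$. This leaves every $Q_l$ with $l>k$ untouched. So the subsets of $O_0$ that serve $J$ are precisely the infinite ones, and none of them is minimal. This completes the proof of Theorem~\ref{converse}.\qed

\vspace{0.3cm}

By passing to line graphs, we see that neither hypothesis of Theorem~\ref{matroid_intro} can be dropped for vertex-disjoint linkages either. For a given digraph, however, the hypotheses need not be necessary. A binary tree directed away from its root, with an edge from each vertex to a new vertex of $B$, has a Cantor set of omitted ends but contains no alternating comb. We do not obtain a characterisation like Theorem~\ref{converse} for digraphs.

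\end{document}
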